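\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the curvature of prolongation covariant derivatives and optimal bounds for first BGG operators}
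\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hammerl, Somberg, Sou\v cek and \v Silhan identified the solutions of a first BGG equation with the parallel sections of a canonical covariant derivative on a tractor bundle. We show that, for a faithful representation, this derivative is flat only if the parabolic geometry is flat. Our main result is the optimal bound on the number of its parallel sections on non-flat geometries. It holds for every tractor bundle and every parabolic geometry of real rank at least three: each non-flat geometry has at most as many solutions as an explicit nilpotent model, for all first BGG equations at once. For split groups, the bound is read off from a deformed Serre presentation. We evaluate it for Killing and conformal Killing tensors of every valence, and we show that the theorem fails in rank two.
\end{abstract}

\section{Introduction}

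Let $(\cG\to M,\om)$ be a regular normal parabolic geometry of type $(G,P)$, where $G$ is a real semisimple Lie group and $M$ is connected (see \cite{CS} for background). Let $\bV$ be an irreducible $G$-module, real or complex; dimensions are taken over the same field. The tractor bundle $V=\cG\times_P\bV$ carries the covariant derivative $\nabla^\om$, which determines the splitting operator $L_0$ and the first BGG operator $D_0$. The equations for Killing tensors, twistor spinors and Einstein scales are all of the form $D_0\si=0$.

The main result of \cite[Theorems 1.2 and 1.3]{HSSS} is the following. Write $\pa_V^*$ for the Kostant codifferential of $\bV$, tensored with the identity of $\bV^*$. There is a unique covariant derivative $\nabla=\nabla^\om+\Phi$ on $V$, with curvature $R$, such that
\begin{equation}\label{norm}
\Phi\ \text{has homogeneity}\ \geq1,\qquad \Phi\in\im\pa_V^*,\qquad \pa_V^*R=0 .
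\end{equation}
It is called the \emph{prolongation covariant derivative}, and $L_0$ maps $\Ker D_0$ isomorphically onto its space of parallel sections. In particular $\dim\Ker D_0\leq\dim\bV$, see also \cite{BCEG,N}. This does not say how many parallel sections survive on a curved geometry. It does not even exclude that $\Phi$ cancels the whole curvature of $\nabla^\om$.

Sharp answers are known for particular equations. Kruglikov and The \cite{KT} found the largest dimension of the algebra of infinitesimal automorphisms of a non-flat geometry, for complex and split simple groups. Gregorovi\v c and \v Silhan \cite{GS} solved the corresponding problem for almost Einstein scales. Moy \cite{Moy} solved it for compatible metrics of torsion-free Grassmannian structures, where he found that the model of \cite{KT} is again extremal. That the maximal dimension forces flatness is known in several classical cases, for instance for conformal Killing forms \cite{Sem}. Here we treat all first BGG operators together. The first result needs no assumption on $(G,P)$.

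\begin{theorem}\label{flat}
Suppose that $\g$ acts faithfully on $\bV$. Then the prolongation covariant derivative is flat if and only if the geometry is flat. Otherwise, its curvature has the same lowest homogeneity as the curvature $\ka$ of $\om$, and $\dim\Ker D_0<\dim\bV$.
\end{theorem}

To state the optimal bound, write $\g=\g_-\oplus\g_0\oplus\p_+$ and let $E$ be the grading element. Fix a maximal abelian $\R$-diagonalizable subalgebra $\fa\subset\g$ containing $E$, and order the restricted roots so that those of $\p_+$ are positive. The sum of the negative root spaces is $\n=\g_-\oplus\n_0$, with $\n_0\subset\g_0$. Let $\bH\subset\Lambda^2\g_-^*\otimes\g$ be the space of harmonic cochains. Cochains are always extended by zero on $\p$.

\begin{definition}
An \emph{extremal vector} is a non-zero $\fa$-weight vector $\ph\in\bH$ of positive homogeneity which is annihilated by $\n_0$. We write $\n_\ph$ for the space $\n$ with the bracket $[X,Y]_\ph=[X,Y]-\ph(X,Y)$.
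\end{definition}

In real rank at least three, $\n_\ph$ is a nilpotent Lie algebra. It defines a homogeneous geometry $M_\ph$ with curvature $\ph$. The solution space of $D_0$ on $M_\ph$ is identified with a subspace $\bV^\ph\subset\bV$, which is computed by finite linear algebra in \eqref{Vphi} below. Our main theorem reads as follows.

\begin{theorem}\label{main}
Suppose that every simple ideal of $\g$ has real rank at least three. For every non-flat regular normal geometry of type $(G,P)$ there is an extremal vector $\ph$ such that
\[
\dim\Ker D_0\leq\dim\bV^\ph\qquad\text{for all }\bV .
\]
Conversely, for every extremal $\ph$, equality holds on the non-flat regular normal geometry $M_\ph$. Hence the largest dimension of $\Ker D_0$ on a non-flat geometry is exactly $\max_\ph\dim\bV^\ph$.
\end{theorem}

For split groups there is a direct description of this number. Let $\g^\C$ be simple, with simple roots $\al_i$, simple reflections $\si_i$, root vectors $e_\al$ and highest root $\theta$. Put $e_i=e_{\al_i}$ and $f_i=e_{-\al_i}$. Let $\mathcal W$ be the set of words $w=\si_j\si_l$, $j\ne l$, such that $\al_j$ and $\si_j\al_l$ are roots of $\p_+^\C$ and $(\al_j+\si_j\al_l-w\theta)(E)>0$. Let $\n_w$ be the span of the negative root vectors, with one vanishing bracket replaced by
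\[
[e_{-\al_j},e_{-\si_j\al_l}]=e_{-w\theta}.
\]
For a dominant weight $\la$ with coefficients $\la_i$ in the fundamental weights, put
\begin{equation}\label{dw}
d_w(\la)=\dim\Big(U(\n_w)\Big/\sum_iU(\n_w)f_i^{\la_i+1}\Big).
\end{equation}
With the original bracket, this quotient would be the irreducible module of highest weight $\la$.

\begin{theorem}\label{serre}
Let $\g^\C$ be simple of rank at least three, and let $\bV$ be the dual of the complex module of highest weight $\la$. Then every non-flat regular normal geometry satisfies
\[
\dim\Ker D_0\leq\max_{w\in\mathcal W}d_w(\la).
\]
This holds for every real form $\g$, and the bound is attained if $\g$ is split.
\end{theorem}

The models $M_\ph$ are due to \cite{KT} in the complex and split cases. Lowest weight vectors are used to construct curved geometries for other real forms in \cite{Er,Al}. The estimate in Lemma \ref{coef} is a restricted root version of one used by The \cite{The}, and the algebraic treatment of BGG equations on homogeneous geometries is developed in \cite{GZ}. The new step is the comparison of an arbitrary geometry with a model. We replace $E$ by a grading element for which one extremal component of $\ka$ has degree zero and all other components have positive degree. This is an algebraic analogue of the Penrose limit \cite{Pen} and its hereditary properties \cite{BFP}.

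The three theorems are proved in Sections 2, 3 and 4. In Section 5 we evaluate the bound for Killing and conformal Killing tensors of all valences, and we show that Theorem \ref{main} is false for $\mathfrak{sp}(4,\R)$. We do not determine the optimal bound in real rank one or two.

\section{The curvature of the prolongation covariant derivative}

\subsection{Cochains and weights}

For a $\g$-module $\bW$, put $C^q(\bW)=\Lambda^q\g_-^*\otimes\bW$. We use Kostant's operators $\pa$, $\pa^*$, $\square$ and the $G_0$-invariant decomposition
\[
C^q(\bW)=\im\pa\oplus\Ker\square\oplus\im\pa^*,
\]
in which the last two summands form $\Ker\pa^*$. We also use Kostant's theorem \cite{K}: for a complex irreducible $\bW$ of lowest weight $-\la$, the $\g_0$-lowest weights of $\Ker\square\subset C^q(\bW)$ are the weights $-w\cdot\la$, each occurring once. Here $w$ runs over the elements of length $q$ in the Hasse diagram and the dot is the affine action. For the adjoint module and $w=\si_j\si_l$, the lowest weight vector is
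\[
\ph_w=e_{-\al_j}^*\wedge e_{-\si_j\al_l}^*\otimes e_{-w\theta}.
\]

Forms with values in tractor bundles are viewed as functions $\cG\to C^q(\bW)$. For $X\in\g$ put $\hat X=\om^{-1}(X)$, so that
\begin{equation}\label{bracket}
\om([\hat X,\hat Y])=[X,Y]-\ka(X,Y).
\end{equation}
For $f:\cG\to C^q(\bW)$ put $\delta f=\sum_a\xi^a\wedge\hat X_af$, where $X_a$ and $\xi^a$ are dual bases of $\g_-$ and $\g_-^*$.

Let $\Sigma(f)$ be the set of $\fa$-weights $\nu$ for which the component $f_\nu$ is not identically zero on $\cG$. This component has homogeneity $\nu(E)$. If $\Delta$ is the set of restricted roots of $\p_+$ and $B$ is an $\fa$-equivariant bilinear map, then
\begin{equation}\label{rules}
\Sigma(\delta f)\subset\Sigma(f)+\Delta,\qquad \Sigma(B(f,f'))\subset\Sigma(f)+\Sigma(f').
\end{equation}
For $\Gamma\subset\fa^*$, let $\langle\Gamma\rangle$ be the set of sums of at least one element of $\Gamma$ and any number of positive roots, with repetitions allowed.

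\subsection{The normalization as a recursion}

Let $\rho:\g\to\End\bV$ be the representation and put $A=\rho+\Phi$. Then $(\nabla s)(X)=\hat Xs+A(X)s$ for all $X\in\g$. By \eqref{bracket},
\begin{equation}\label{R}
R(X,Y)=\hat XA(Y)-\hat YA(X)+[A(X),A(Y)]-A\big([X,Y]-\ka(X,Y)\big).
\end{equation}
Restricted to $\g_-$, this says
\begin{equation}\label{R2}
R=\rho\ka+\pa\Phi+\delta\Phi+\Phi\wedge\Phi+\Phi\circ\ka .
\end{equation}
Here $\pa$ is the differential for the $\g$-module $\End\bV$, and $(\Phi\wedge\Phi)(X,Y)=[\Phi(X),\Phi(Y)]$.

Put $\bB=\im\pa_V^*\subset C^1(\End\bV)$. The $G_0$-equivariant map $T=\pa_V^*\pa:\bB\to\bB$ is invertible. Indeed, $\pa=\pa_V+\pa'$, where $\pa_V$ is the differential of $\bV$ tensored with the identity, and $\pa'$ contains the action of $\g_-$ on $\bV^*$. The map $\pa_V^*\pa_V$ is invertible on $\bB$ and preserves the $E$-grading of the factor $\bV^*$, whereas $\pa_V^*\pa'$ strictly lowers it.

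By \eqref{norm} and \eqref{R2},
\begin{equation}\label{rec}
\Phi=-T^{-1}\pa_V^*\big(\rho\ka+\delta\Phi+\Phi\wedge\Phi+\Phi\circ\ka\big).
\end{equation}

\subsection{The main lemma}

Let $\ka_H:\cG\to\bH$ be the harmonic part of $\ka$.

\begin{lemma}\label{weights}
We have
\begin{enumerate}
\item[(1)] $\Sigma(\ka-\ka_H)\subset(\Sigma(\ka)+\Delta)\cup(\Sigma(\ka)+\Sigma(\ka))$,
\item[(2)] $\Sigma(\ka)\subset\langle\Sigma(\ka_H)\rangle$,
\item[(3)] $\Sigma(\Phi)\subset\langle\Sigma(\ka)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi identity for the fields $\hat X$ gives the Bianchi identity $\pa\ka+\delta\ka+\ka\circ\ka=0$, where $\ka\circ\ka$ is the cyclic sum of $\ka(\ka(X,Y),Z)$. By normality, $\ka-\ka_H\in\im\pa^*$ and $\square\ka=\pa^*\pa\ka$. Therefore
\[
\ka-\ka_H=-\square^{-1}\pa^*(\delta\ka+\ka\circ\ka),
\]
and (1) follows from \eqref{rules}.

All elements of $\Delta$, $\Sigma(\ka)$ and $\Sigma(\Phi)$ have homogeneity at least one. So whenever a weight is a sum of two of them, each summand has smaller homogeneity. By induction on homogeneity, (2) follows from (1), and (3) follows from \eqref{rec} and \eqref{rules}.
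\end{proof}

\subsection{Flatness}

\begin{proof}[Proof of Theorem \ref{flat}]
If $\ka=0$, then $\Phi=0$ and $R=0$. Otherwise let $\ell\geq1$ be the lowest homogeneity in which $\ka$ is not identically zero. By Lemma \ref{weights}, $\Phi$ has homogeneity at least $\ell$. The last three terms of \eqref{R2} then have homogeneity greater than $\ell$. So $R$ has homogeneity at least $\ell$, and
\[
R_\ell=\rho\ka_\ell+\pa\Phi_\ell .
\]
Since $\g$ is semisimple and $\rho$ is injective, $\rho$ has a $\g$-equivariant left inverse $\pi:\End\bV\to\g$. It commutes with $\pa$, so $\pi R_\ell=\ka_\ell+\pa(\pi\Phi_\ell)$. The two summands lie in the complementary spaces $\Ker\pa^*$ and $\im\pa$. Hence $R_\ell\neq0$ wherever $\ka_\ell\neq0$. Finally, parallel sections are annihilated by $R$, so they cannot span $V$.
\end{proof}

\section{The optimal bound}

In this section every simple ideal of $\g$ has real rank at least three.

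\subsection{Extremal vectors}

For a simple restricted root $\al$, let $m_\al\geq1$ be the largest coefficient of $\al$ in a restricted root.

\begin{lemma}\label{coef}
Let $\mu$ be the weight of an extremal vector. Then some simple restricted root $\al$ has coefficient $-m_\al$ in $\mu$. Consequently, for $c>1$, the form $c\mu$ is not a weight of $\Lambda^q\n^*\otimes\g$ for any $q$.
\end{lemma}

\begin{proof}
Extend $\fa$ to a Cartan subalgebra of $\g^\C$ and order the roots compatibly. The $\n_0$-invariants of weight $\mu$ in $\bH^\C$ form a module for the centralizer of $\fa$. A lowest weight vector of this module is a lowest weight vector for $\g_0^\C$. By Kostant's theorem, $\mu$ is therefore the restriction of a weight $-\theta+a\al_j+b\al_l$, where $\theta$ is the highest root of a simple ideal of $\g^\C$.

Now $\theta$ restricts to the highest restricted root of a simple ideal of $\g$, and each of $\al_j,\al_l$ restricts to a simple restricted root or to zero. That ideal has a simple restricted root $\al$ different from both restrictions. This proves the first claim. The second follows because $\al$ has coefficient at least $-m_\al$ in every weight of $\Lambda^q\n^*\otimes\g$.
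\end{proof}

\begin{lemma}
If $\ph$ is extremal, then $\n_\ph$ is a nilpotent Lie algebra, graded by negative real numbers.
\end{lemma}

\begin{proof}
Let $\mu$ and $\al$ be as above. If $X,Y\in\n$ are root vectors, then $\al$ has a negative coefficient in the weight of $\ph(X,Y)$. Hence $\ph$ takes values in $\n$.

The Jacobiator of $[\ ,\ ]_\ph$ is $\pa_\n\ph+\ph\circ\ph$, where $\pa_\n$ is the differential of $\n$ with values in $\g$. The first term vanishes on $\Lambda^3\g_-$ because $\ph$ is harmonic. Inserting $Z\in\n_0$ into it gives $Z\cdot\ph-\pa_\n(\iota_Z\ph)=0$. The second term has weight $2\mu$, so it vanishes by Lemma \ref{coef}.

Since $\mu(E)>0$, the weight $\mu$ has a positive coefficient as well as a negative one. So $\mu(h)=0$ for some $h$ in the open positive chamber. Then $\ad h$ is a derivation of $\n_\ph$ with negative eigenvalues.
\end{proof}

\subsection{The models}

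Let $N_\ph$ be the simply connected group of $\n_\ph$ and put $N_0=\exp\n_0$. The linear inclusion $\n_\ph\to\g$ is $N_0$-equivariant and induces an isomorphism $\n_\ph/\n_0\to\g/\p$. By \cite[Proposition 1.5.15]{CS}, it defines an invariant Cartan connection on
\[
N_\ph\times_{N_0}P\to M_\ph:=N_\ph/N_0 .
\]
Along $N_\ph$, the fields $\hat X$ with $X\in\n$ are the left invariant vector fields, and $\ka=\ph$ by \eqref{bracket}. So $M_\ph$ is regular, normal and not flat.

The equation
\begin{equation}\label{alg}
\Psi=-T^{-1}\pa_V^*\big(\rho\ph+\Psi\wedge\Psi+\Psi\circ\ph\big)
\end{equation}
has exactly one solution $\Psi^\ph\in\bB$ of positive homogeneity, because it expresses each homogeneous component through lower ones. For $X,Y\in\n$ put
\[
A^\ph(X)=\rho(X)+\Psi^\ph(X),\qquad R^\ph(X,Y)=[A^\ph(X),A^\ph(Y)]-A^\ph([X,Y]_\ph),
\]
and define
\begin{equation}\label{Vphi}
\bV^\ph=\bigcap_{m\geq0}\ \bigcap_{Y,Z,X_i\in\n}\Ker\big(R^\ph(Y,Z)A^\ph(X_1)\cdots A^\ph(X_m)\big).
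\end{equation}
This is the largest $A^\ph$-invariant subspace on which $A^\ph$ is a representation of $\n_\ph$. It suffices to take $m\leq\dim\bV$.

\begin{lemma}\label{model}
On $M_\ph$, the map $\si\mapsto(L_0\si)(e)$ is an isomorphism $\Ker D_0\to\bV^\ph$.
\end{lemma}

\begin{proof}
The prolongation covariant derivative is unique, hence $N_\ph$-invariant. So $\Phi$ is constant along $N_\ph$, and it equals $\Psi^\ph$ there by \eqref{rec}. Parallel sections are thus the functions $s:N_\ph\to\bV$ with $\hat Xs=-A^\ph(X)s$ for all $X\in\n$. For $X\in\n_0$ this equation just expresses equivariance.

Differentiating $R^\ph(Y,Z)s=0$ repeatedly shows that $s(e)\in\bV^\ph$. Conversely, integrate the representation of $\n_\ph$ on $\bV^\ph$ to $N_\ph$. For $v\in\bV^\ph$, the function $s(g)=g^{-1}v$ is a parallel section with $s(e)=v$.
\end{proof}

\subsection{A choice of grading}

Now let $(\cG,\om)$ be any non-flat regular normal geometry. Let $\bK\subset\bH$ be the span of all values of $\ka_H$. It is a $\g_0$-submodule by equivariance, and it is non-zero by Lemma \ref{weights}. Given $h\in\fa$, we call $\nu(h)$ the \emph{degree} of the weight $\nu$. We write $f^0$ for the part of degree zero of a function $f$.

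\begin{lemma}\label{grading}
There is an $h$ in the open positive chamber, independent of $\bV$, such that
\begin{enumerate}
\item[(1)] $\ka$ and $\Phi$ have no components of negative degree,
\item[(2)] $\ka^0(u)$ is an extremal vector in $\bK$ for some $u\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the finite set of weights of extremal vectors in $\bK$. Every weight vector of $\bK$ can be lowered by $\n_0$ to an extremal one, so $\Sigma(\ka_H)\subset\langle\Gamma\rangle$. By Lemma \ref{weights}, $\Sigma(\ka)$ and $\Sigma(\Phi)$ lie in $\langle\Gamma\rangle$ as well.

At points of the open chamber close to $E$, all elements of $\Gamma$ are positive. By Lemma \ref{coef}, some element of $\Gamma$ is negative on another open subset of the chamber. By the same lemma, and since all of them are positive on $E$, no two elements of $\Gamma$ are proportional. So a generic segment joining these two open sets contains no point at which two elements of $\Gamma$ vanish. Let $h$ be the first point of such a segment at which some $\mu\in\Gamma$ vanishes. All other elements of $\Gamma$ are positive on $h$.

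Then every element of $\langle\Gamma\rangle$ has non-negative degree, which gives (1). The only elements of degree zero are $\mu,2\mu,3\mu,\dots$, so $\ka^0=\ka_\mu$ by Lemma \ref{coef}. Moreover, $\mu$ lies neither in $\langle\Gamma\rangle+\Delta$ nor in $\langle\Gamma\rangle+\langle\Gamma\rangle$. Hence $\ka^0=(\ka_H)_\mu$ by Lemma \ref{weights}(1). The values of this function span the non-zero weight space $\bK_\mu$. That space is annihilated by $\n_0$, because $\bK$ has no weights of negative degree.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h$ and $u$ from Lemma \ref{grading} and put $\ph=\ka^0(u)$. By \eqref{rules}, $\delta\Phi$ has positive degree. So the part of degree zero of \eqref{rec}, evaluated at $u$, is equation \eqref{alg}. Therefore $\Phi^0(u)=\Psi^\ph$.

Let $Y,Z,X_1,X_2,\ldots\in\n$ be root vectors. Their degrees are strictly negative. Define functions $R_m:\cG\to\End\bV$ by
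\[
R_0=R(Y,Z),\qquad R_m=R_{m-1}A(X_m)-\hat X_mR_{m-1}.
\]
If $s$ is parallel, then $R_0s=0$, and differentiation gives $R_ms=0$ for all $m$.

Put $d_m=\deg Y+\deg Z+\sum_{i\leq m}\deg X_i$. We claim that $R_m$ has degree at least $d_m$ on all of $\cG$, and that its component of degree $d_m$ at $u$ is
\begin{equation}\label{lead}
R^\ph(Y,Z)A^\ph(X_1)\cdots A^\ph(X_m).
\end{equation}
Indeed, for a root vector $X\in\n$, the function $A(X)$ has degree at least $\deg X$, and its component of that degree at $u$ is $A^\ph(X)$. Differentiating a function creates no new weight components. In \eqref{R}, the terms $\hat YA(Z)$ and $\hat ZA(Y)$ thus have degree greater than $d_0$, and the remaining terms give the claim for $m=0$. In the inductive step, $\hat X_mR_{m-1}$ has degree at least $d_{m-1}>d_m$. So only $R_{m-1}A(X_m)$ contributes in degree $d_m$, and the claim follows.

Let $S\subset\bV$ be the space of values $s(u)$ of parallel sections. As $M$ is connected, $\dim S=\dim\Ker D_0$. Let $v$ be the component of lowest degree of a non-zero element $s(u)\in S$. The part of degree $d_m+\deg v$ of the equation $R_m(u)s(u)=0$ says that \eqref{lead} annihilates $v$. So $v\in\bV^\ph$. These lowest components span the associated graded space of $S$, which has the same dimension as $S$. Hence $\dim S\leq\dim\bV^\ph$.

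The converse statement is Lemma \ref{model}.
\end{proof}

\noindent{\bf Remark.}
The vector $\ph$ lies in $\bK$. So the theorem also gives the optimal bound among geometries whose harmonic curvature lies in a prescribed submodule.

The proof applies equally to the derivative $\nabla^\om s+\ka(s,\cdot)$ on the adjoint tractor bundle, whose parallel sections are the infinitesimal automorphisms \cite{Cap}. Its deformation term has non-negative degree, with part of degree zero $\ph(s,\cdot)$ at $u$. Thus the submaximal symmetry dimension is attained by some $M_\ph$ for every real form considered in this section.

\section{The first BGG operator on the models}

Let $\g$ be split simple of rank at least three. The extremal vectors are then the non-zero multiples of the $\ph_w$ with $w\in\mathcal W$. The complex torus rescales $\ph_w$ arbitrarily. So the choice of the multiple affects neither $\dim\bV^\ph$ nor the dimension \eqref{dw}.

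Let $v_0\in\bV$ be a lowest weight vector, of weight $-\la$. A section in the domain of $D_0$ is an equivariant function $\si:\cG\to\bV/\p_+\bV$. We write $F$ for its $v_0$-component. Call $i$ \emph{crossed} if $\al_i(E)>0$. By Kostant's theorem, the target of $D_0$ has one irreducible summand for each crossed $i$, with lowest weight $-\la+(\la_i+1)\al_i$.

\begin{lemma}\label{scalar}
On every regular normal geometry with split $\g$, of any rank, the component of $D_0\si$ of weight $-\la+(\la_i+1)\al_i$ is a non-zero constant multiple of $\hat f_i^{\la_i+1}F$.
\end{lemma}

\begin{proof}
Let $s=L_0\si$, so that $\pa^*\nabla^\om s=0$. Let $s_p$ be the coefficient of $e_i^pv_0$ in $s$, with $s_0=F$ and $s_{\la_i+1}=0$. For $1\leq p\leq\la_i+1$, the space of weight $-\la+p\al_i$ in $C^1(\bV)=\p_+\otimes\bV$ is spanned by $e_i\otimes e_i^{p-1}v_0$. Up to a non-zero constant, the corresponding component of $\nabla^\om s$ is
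\[
\hat f_is_{p-1}+p(\la_i+1-p)s_p .
\]
For $p\leq\la_i$, the map $\pa^*$ is injective on this weight space, so the component vanishes. Hence $s_{\la_i}$ is a non-zero multiple of $\hat f_i^{\la_i}F$. For $p=\la_i+1$ the weight space is harmonic, and the component is $\hat f_is_{\la_i}$.
\end{proof}

\begin{theorem}\label{functions}
On $M_\ph$, the map $\si\mapsto F|_{N_\ph}$ identifies $\Ker D_0$ with
\begin{equation}\label{system}
\{F\in C^\infty(N_\ph):\ \hat f_i^{\la_i+1}F=0\ \text{ for all }i\}.
\end{equation}
If $\ph$ is a multiple of $\ph_w$, this space has dimension $d_w(\la)$.
\end{theorem}

\begin{proof}
Sections $\si$ correspond to $N_0$-equivariant functions $N_\ph\to\bV/\p_+\bV$. The dual of $\bV/\p_+\bV$ is the irreducible $\g_0$-module of highest weight $\la$. By \cite[Theorem 21.4]{Hum}, it is the quotient of $U(\n_0)$ by the left ideal generated by the $f_i^{\la_i+1}$ with $i$ uncrossed. Hence $\si\mapsto F$ is a bijection onto the functions satisfying the uncrossed equations. Its inverse is given by $\langle Wv_0^*,\si\rangle=\hat WF$ for $W\in U(\n_0)$.

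In the same way, the $N_0$-equivariant function $D_0\si$ vanishes if and only if its lowest weight components vanish on $N_\ph$. By Lemma \ref{scalar}, these conditions are the crossed equations.

A solution $F$ defines the functional $W\mapsto(\hat WF)(e)$ on the quotient in \eqref{dw}. This functional determines the jet of $\si$ at the origin, hence $(L_0\si)(e)$, hence $F$. Conversely, the quotient inherits the grading of $\n_\ph$. Each homogeneous functional on it is the jet of a polynomial on $N_\ph$, and this polynomial lies in \eqref{system}. So the quotient is finite dimensional and dual to \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{serre}]
For split $\g$, Lemma \ref{model} and Theorem \ref{functions} give
\begin{equation}\label{equal}
\dim\bV^{\ph_w}=d_w(\la),
\end{equation}
and Theorem \ref{main} applies.

For another real form, extend $X\mapsto\hat X$ complex linearly. Replace $\g$ by $\g^\C$, and $\fa$ by the real span of the coroots of a Cartan subalgebra containing $E$. Take for $\bK$ the complex span of the values of $\ka_H$. Lemmas \ref{weights}, \ref{coef} and \ref{grading} and the comparison argument only use weight decompositions and differentiation along the fields $\hat X$. So they hold without change. They give $\dim\Ker D_0\leq\dim\bV^{\ph_w}$ for some $w\in\mathcal W$. The space \eqref{Vphi} depends only on the complexified algebraic data, so \eqref{equal} completes the proof.
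\end{proof}

\section{Examples}

\subsection{Killing tensors in projective geometry}

Let $\g=\mathfrak{sl}(n+1,\R)$ with its projective grading, and let $\la$ be $k$ times the second fundamental weight. Then $D_0\si=0$ is the Killing equation $D_{(a_0}\si_{a_1\dots a_k)}=0$ on symmetric tensors of projective weight $2k$.

\begin{theorem}
Let $n=m+1\geq3$. The largest dimension of the space of Killing tensors of valence $k$ on a non-flat projective $n$-manifold is the number of $(x,y)\in\mathbb Z_{\geq0}^m\times\mathbb Z_{\geq0}^m$ with
\begin{equation}\label{ineq}
\sum_{i\leq p}x_i+\sum_{i\geq p}y_i\leq k\quad(1\leq p\leq m),\qquad x_m+\sum_{i=1}^my_i\leq k .
\end{equation}
\end{theorem}

Without the last inequality, these are the lattice points of \cite{FFL}, which count $\dim\bV$. So the curvature costs exactly one more inequality.

\begin{proof}
Here $\mathcal W=\{\si_1\si_2\}$. In terms of matrix units, put $A_i=E_{i+2,2}$ and $B_i=[f_1,A_i]$ for $1\leq i\leq m$. Then $A_1=f_2$, and we may scale $\ph$ so that the new bracket is $[f_1,B_1]_\ph=-3A_m$. The $A_i,B_i$ span an abelian ideal, with linear coordinates $a_i,b_i$. The $f_i$ with $i\neq2$ generate a complementary subgroup $L$.

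A solution of \eqref{system} is right $L$-invariant. So it is a polynomial $F(a,b)$ which has degree at most $k$ on every line with direction in $\operatorname{Ad}(L)f_2$. The vectors in this orbit are
\[
\textstyle\sum_ic_i(A_i+sB_i)-\frac32s^2A_m-\frac12s^3B_m,\qquad c_1=1 .
\]
Passing to multiples and limits, we may use instead the cone $C$ given by
\[
b_i=sa_i\quad(i<m),\qquad b_m=sa_m+s^3a_1,\qquad s\in\R .
\]

Give $a_i$ the weight $i$ and $b_i$ the weight $0$. Order monomials by weight, breaking ties lexicographically. It suffices to show that the leading monomials of solutions are exactly the $a^xb^y$ satisfying \eqref{ineq}.

Let $F$ be a solution. Its part $F_\infty$ of top weight is a limit of multiples of $F(\tau a_1,\dots,\tau^ma_m,b)$ as $\tau\to\infty$. So $F_\infty$ has degree at most $k$ along every limit of directions satisfying
\[
b_i=s\tau^ia_i\quad(i<m),\qquad b_m=s\tau^ma_m+s^3\tau a_1 .
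\]
First take $s=c\tau^{-p}$ with $c\ne0$, and fix $a_1,\dots,a_p,b_{p+1},\dots,b_m$. In the limit $b_p=ca_p$ and all other coordinates vanish. These limits are dense in the coordinate subspace of $a_1,\dots,a_p,b_p,\dots,b_m$. Next take $s=c\tau^m$ and fix $b$. In the limit $a_m=-cb_1$ and the other $a_i$ vanish. These limits are dense in the coordinate subspace of $a_m,b_1,\dots,b_m$. Thus $F_\infty$ has total degree at most $k$ in each of these $m+1$ sets of variables, which is \eqref{ineq}.

Conversely, let $a^xb^y$ satisfy \eqref{ineq} and have degree $k+r$. If $r\leq0$, it is itself a solution, so let $r>0$. The polynomials
\[
\underline{a_lb_i}-a_ib_l\quad(i<l<m),\qquad \underline{a_la_mb_i}-a_la_ib_m+b_1b_ib_l\quad(i,l<m)
\]
vanish on $C$; their leading monomials are underlined. Being homogeneous, they drop in degree on every line with direction in $C$.

Form a bipartite graph on the $k+r$ factors of $a^xb^y$ by joining $b_i$ to $a_l$ when $i<l$. By the first $m$ inequalities, independent sets have at most $k$ elements. By K\H onig's theorem there are $r$ disjoint edges. By the last inequality, at least $r$ factors are of the form $a_l$ with $l<m$. So every chosen edge containing $a_m$ can be completed to a triple by such a factor which is not used otherwise. Replace the resulting $r$ pairs and triples by the polynomials above, and keep the other factors. The product is a solution with leading monomial $a^xb^y$.
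\end{proof}

For $k=1$ the bound is $\binom n2+2$. For $n=3$ and $k=1,2,3,4$ it is $5,16,39,81$, against $6,20,50,105$ in the flat case.

\subsection{Killing tensors in conformal geometry}

Let $\chi_k(q)$ be the character of the irreducible $\mathrm{SO}(n+3,\C)$-module with Young diagram $(k,k)$, evaluated at an element with eigenvalues $q^{\pm2},q^{\pm1},q^{\pm1},1,\dots,1$.

\begin{theorem}
Let $n\geq4$, and let $c_k$ be the sum of the coefficients of $z^kq^0$ and $z^kq^1$ in
\begin{equation}\label{gen}
\frac{(1-z)(1-q^2z)(1-q^{-2}z)}{(1-qz)(1-q^{-1}z)}\sum_{j\geq0}\chi_j(q)z^j .
\end{equation}
A conformal $n$-manifold which is not conformally flat has at most $c_k$ linearly independent trace-free conformal Killing tensors of valence $k$. The bound is attained in every signature $(r,s)$ with $r,s\geq2$.
\end{theorem}

\begin{proof}
\emph{The model.} Let $r,s\geq2$. On $\R^n$ put
\[
\eta=2du_1dv_1+2du_2dv_2+\textstyle\sum\pm dt_i^2,\qquad \beta=u_1du_2-u_2du_1,\qquad g=\eta-\beta^2 .
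\]
Then $\beta=\eta(Jx,dx)$, where $J\in\mathfrak{so}(\eta)$ has rank two and $J^2=0$. We order the roots so that $J$ is a lowest root vector of $\mathfrak{so}(\eta)$.

In the coframe $du_1,du_2,dv_1+\frac12u_2\beta,dv_2-\frac12u_1\beta,dt_i$, the Levi-Civita form is $\pm\frac32\beta J$. So $g$ is Ricci-flat, and its curvature $\ph$ is a non-zero constant multiple of $J\otimes J$, which is extremal. On the $N_0$-bundle generated by this frame, the normal Cartan connection is an $\n$-valued coframe satisfying the Maurer--Cartan equation of $\n_\ph$. Thus $[g]$ is locally isomorphic to $M_\ph$.

For $n\geq5$, the set $\mathcal W$ has one element. For $n=4$ it has two, which are interchanged by a diagram automorphism fixing $\la$. By Theorems \ref{serre} and \ref{functions}, it remains to show that $g$ has a $c_k$-dimensional space of germs of solutions at the origin, all of which extend to $\R^n$.

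These germs are determined by finite jets. Their space is invariant under the homotheties with weights $1,2,3$ on $u,t,v$. So it is spanned by weighted homogeneous germs, which are polynomial. After complexifying, we must therefore count the elements of degree $k$ in the momenta $p$ in
\[
\mathcal K=\{F\in\C[x,p]/(H):\ \{H,F\}=0\},\qquad H=|p|^2+\langle p,Jx\rangle^2 .
\]

\emph{Reduction from flat space.} On $T^*\C^{n+1}$, with coordinates $(x,y;p,\pi)$, consider the Poisson commuting functions $\tilde H=|p|^2+\pi^2$ and $\mathsf m=\pi+\langle p,Jx\rangle$. Their zero scheme $Y$ has the coordinate ring $\C[x,y,p]/(H)$, which is a domain. The flow of $\mathsf m$ translates $y$, and symplectic reduction by it turns $\tilde H$ into $H$. Hence $\mathcal K$ is the ring of functions on $Y$ invariant under both flows.

Let $O\subset\Lambda^2\C^{n+3}$ be the cone of decomposable bivectors with totally null plane. It is the closure of the minimal nilpotent orbit and has dimension $2n$. Its coordinate ring $\mathcal A$ is the sum of the modules with diagrams $(k,k)$, and it is Cohen--Macaulay \cite{Ram}. Let $\infty\in\C^{n+3}$ be a null vector representing the point at infinity of $\C^{n+1}$. The moment map of the conformal group makes $\{\tilde H=0,\ (p,\pi)\neq0\}$ a principal bundle, for the flow of $\tilde H$, over the open set $O'\subset O$ of planes not contained in $\infty^\perp$.

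The function $\mathsf m$ is the pullback of the linear function $\mathsf m_e\in\mathcal A$ given by the Killing field $e=\pa_y+Jx$. As an element of $\mathfrak{so}(n+3,\C)$, $e$ is nilpotent with Jordan blocks $(3,2,2,1^{n-4})$.

The complement of $O'$ has two components. The planes containing $\infty$ give dimension $n$. The other component has dimension $2n-2$, and $\mathsf m_e$ does not vanish on it because $J\neq0$. So the complement of $O'$ has codimension at least two in the Cohen--Macaulay hypersurface $\mathsf m_e=0$, and regular functions extend across it. It follows that the $\tilde H$-invariant functions on $Y$ form the ring $\mathcal A/\mathsf m_e\mathcal A$. Therefore
\[
\mathcal K=(\mathcal A/\mathsf m_e\mathcal A)^e .
\]

\emph{The count.} Complete $e$ to an $\mathfrak{sl}_2$-triple $e,h,f$. We claim that the common zero set of $\mathsf m_e,\mathsf m_h,\mathsf m_f$ in $O$ has dimension at most $2n-3$. At points with finite stabilizer in $\mathrm{SL}_2$, the moment map is a submersion. Every other point is conjugate to one annihilated by $h$ or by $e$.

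A point annihilated by $h$ lies in $\Lambda^2\Ker h$, or is a product of eigenvectors with opposite non-zero eigenvalues. These points form a set of dimension at most $\max(2n-9,3)\leq2n-5$, and conjugation adds at most two. A point annihilated by $e$ lies in $\Lambda^2\Ker e$, or equals $v\wedge ev$ with $v\in\Ker e^2$ null and taken modulo $ev$. These points form a set of dimension at most $\max(2n-5,n)\leq2n-4$. This set is stable under a Borel subgroup, so conjugation adds at most one. The claim follows.

Thus $\mathsf m_e,\mathsf m_h,\mathsf m_f$ is a regular sequence. Hence $\mathcal A\cong S(\mathfrak{sl}_2)\otimes\mathcal B$ equivariantly, for a graded $\mathfrak{sl}_2$-module $\mathcal B$. The element $e$ acts on $\mathfrak{sl}_2/\C e$ by a single Jordan block. So, as a graded module for $e$ alone,
\[
\mathcal A/\mathsf m_e\mathcal A\cong S(\C^2)\otimes\mathcal B .
\]
The right side is an $\mathfrak{sl}_2$-module with character \eqref{gen}. In each degree, the dimension of $\Ker e$ is the sum of the multiplicities of the weights $0$ and $1$.
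\end{proof}

For $k=1$ we get $c_1=\binom{n-1}2+6$, the number found in \cite{KT}. For $k=2$ we get $44$ if $n=4$ and $85$ if $n=5$, against $84$ and $168$ in the flat case.

\subsection{The case of rank two}

We show that Theorem \ref{main} fails for three-dimensional contact projective structures. Let $\g=\mathfrak{sp}(4,\R)$, with only the short simple root $\al_1$ crossed. Take $(\la_1,\la_2)=(0,2)$, so that $\dim\bV=14$.

The vectors $Y_0=f_2$, $Y_1=[f_1,Y_0]$ and $Y_2=[f_1,Y_1]$ span an abelian algebra $\mathfrak u$. By Kostant's theorem, the extremal vectors are the non-zero multiples of $\ph_0=f_1^*\wedge Y_2^*\otimes Y_0$. For real $c$ and $t\neq0$, form $\R X\ltimes\mathfrak u$ with
\[
[X,Y_0]=Y_1,\qquad[X,Y_1]=Y_2+2cY_0,\qquad[X,Y_2]=2cY_1+tY_0 .
\]
Map this algebra to $\g$ by $X\mapsto f_1+ce_1$ and the identity on $\mathfrak u$. As in Section 3.2, we obtain a homogeneous geometry with curvature $-t\ph_0$. It is regular, normal and not flat. For $c=0$ these geometries are the models $M_\ph$, and the proof of Lemma \ref{model} applies to them.

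Since $\hat e_1F=0$, Lemma \ref{scalar} and the first part of the proof of Theorem \ref{functions} describe $\Ker D_0$ by the equations $\hat XF=0$ and $\hat Y_0^3F=0$. So the solutions are the functions on $\mathfrak u$ whose third derivative in the direction $\gamma(s)=\exp(s\ad X)Y_0$ vanishes for every $s$. The vector $Y_0$ is cyclic for $\ad X$, whose characteristic polynomial on $\mathfrak u$ is $x^3-4cx-t$.

If $c=0$, the ten sums of three eigenvalues, with repetitions allowed, are distinct. So no non-zero cubic form vanishes on $\gamma$, and the cubes $\gamma(s)^3$ span $S^3\mathfrak u$. The solutions are then the polynomials of degree at most two. Hence $\dim\bV^\ph=10$ for every extremal $\ph$.

If $4c=21$ and $t=20$, the eigenvalues are $5,-1,-4$. In suitable linear coordinates $\gamma(s)=(e^{5s},e^{-s},e^{-4s})$. The cubic $x_2^3-x_1x_3^2$ vanishes on $\gamma$, so it is an additional solution. This non-flat geometry has $\dim\Ker D_0\geq11$. So the rank assumption in Theorem \ref{main} cannot be lowered to two.

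\end{document}
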